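\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Polyhedrality of Cones of Cycles]{Polyhedrality of Cones of Cycles and the Degree of a Projective Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
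We study the pseudo-effective cones of cycles on the blow-up $X_r$ of a smooth projective variety $X$ at $r$ very general points. If $X$ has degree $d$ and positive sectional genus, we prove that the Mori cone of $X_r$ is not polyhedral for any $r>d$. The same holds for the cone of $k$-cycles, $k<\dim X$, whenever $k$ is at most the $\Delta$-genus of a curve section. It follows that for $n\ge3$ the Mori cone of the blow-up of $\PP^n$ is polyhedral if and only if $r\le 2^n$, which was known only for $n=3$. We also find the exact threshold for curves on Grassmannians and products of lines, and for $k$-cycles on hypersurfaces of low degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Nagata discovered that the blow-up of $\PP^2$ at nine very general points contains infinitely many $(-1)$-curves \cite{N2}. With eight or fewer points the cone of curves has finitely many extremal rays, so nine is the exact threshold. In higher dimension there is a cone for each dimension of cycles, and each has its own threshold.

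Let $X$ be a smooth complex projective variety of dimension $n\ge2$, let $X_r$ be its blow-up at $r$ very general points, and let $\Eff_k(X_r)$ be the closed cone generated by the numerical classes of effective $k$-cycles. Thus $\Eff_1$ is the Mori cone, which is dual to the nef cone. We call a cone {\em polyhedral} if it is generated by finitely many rays, rational or not.

\begin{question}\label{Q1}
For which $r$ is $\Eff_k(X_r)$ polyhedral?
\end{question}

For divisors on blow-ups of $\PP^n$ the answer is due to Mukai \cite{M} and Castravet and Tevelev \cite{CT}. Coskun, Lesieutre and Ottem \cite{CLO} took up the question for cycles of smaller dimension. They proved that $\Eff_1(\PP^n_r)$ is generated by lines exactly when $r\le2^n$, and that $\Eff_k(\PP^n_r)$ is not generated by linear spaces when $r\ge 2^{n-k+1}+k$. They could exclude finite generation only in codimension two, and only under the SHGH conjecture.

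Laface and Ugaglia \cite{LU} have recently made substantial progress, using OpenAI's theorem that multipoint Seshadri constants are eventually maximal \cite{OAI} (see also \cite{I}). They show that $\Eff_1(X_r)$ is not polyhedral for $r>2^nd$ if $X$ has an embedding of degree $d\ge2$, and for $r>3^n$ if $X=\PP^n$. By a separate argument they find the exact thresholds for $\PP^3$ and $(\PP^1)^3$, and remove the SHGH hypothesis from \cite{CLO}. For $\PP^n$ with $n\ge4$, the range $2^n<r\le3^n$ remained open. Our first result closes it.

\begin{thm}\label{THMPN}
Let $n\ge3$.
\begin{enumerate}
\item The Mori cone $\Eff_1(\PP^n_r)$ is polyhedral if and only if $r\le2^n$.
\item For $1\le k\le n-2$, the cone $\Eff_k(\PP^n_r)$ is not polyhedral if $r\ge2^{n-k+1}+k$.
\end{enumerate}
\end{thm}

The number $2^n$ is the degree of the quadratic Veronese embedding, and Theorem \ref{THMPN} comes from a statement about arbitrary embeddings. Let $X\subset\PP^M$ have degree $d$, let $\Gamma$ be a general linear section of dimension one, and let $g$ be its genus. The {\em $\Delta$-genus} of $\Gamma$ is
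\begin{equation}\label{EDELTA}
\delta=d+1-h^0(\CO_\Gamma(1))=g-h^1(\CO_\Gamma(1)).
\end{equation}
Clifford's theorem gives $\min(g,d/2)\le\delta\le g$. In particular, $\delta\ge1$ if and only if $g\ge1$.

\begin{thm}\label{THMMAIN}
Let $X\subset\PP^M$ be a smooth projective variety of dimension $n\ge2$ and degree $d$. If $1\le k\le\min(\delta,n-1)$, then $\Eff_k(X_r)$ is not polyhedral for any $r>d$. In particular, if $g\ge1$ and $r>d$, neither the Mori cone nor the nef cone of $X_r$ is polyhedral.
\end{thm}

For curves, this removes the factor $2^n$ from the bound of \cite{LU} whenever $g\ge1$. For cycles of larger dimension, the results of \cite{LU} concern $\PP^n$ and $(\PP^1)^n$, while Theorem \ref{THMMAIN} applies to every variety after a change of embedding.

\begin{cor}\label{CORALL}
Let $X\subset\PP^M$ be smooth of dimension $n\ge2$ and degree $d$. If $r>3^nd$, or if $n\ge4$ and $r>2^nd$, then none of the cones $\Eff_1(X_r),\dots,\Eff_{n-1}(X_r)$ is polyhedral.
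\end{cor}

The bound $r>d$ is exact for many varieties that are covered by lines.

\begin{thm}\label{THMLINES}
The Mori cone of $X_r$ is polyhedral if and only if $r\le d$ in the following cases:
\begin{enumerate}
\item $X=(\PP^1)^n$ with $n\ge3$, and $d=n!$;
\item $X$ is the Grassmannian of $a$-dimensional subspaces of $\BC^b$, with $2\le a\le b-2$ and $b\ge5$, and $d$ is its Pl\"ucker degree;
\item $X$ is a smooth Fano complete intersection of dimension at least $3$, index at least $2$ and degree $d\ge3$.
\end{enumerate}
\end{thm}

Here the new part is the failure of polyhedrality. The polyhedral range is elementary, and is due to Bini and Ugaglia in case (1) (see the introduction of \cite{BU}) and to Kopper \cite{K} in case (2). For the Grassmannian of lines in $\PP^4$, for example, the threshold is $6$ points, where the bound of \cite{LU} is $321$.

Finally, hypersurfaces give exact thresholds for cycles of any dimension. They have $\delta=d-2$, so they also show that the condition $k\le\delta$ in Theorem \ref{THMMAIN} cannot be relaxed.

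\begin{thm}\label{THMHYP}
Let $k\ge1$, and let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge3$ with $n\ge k-1+\binom{d+k-1}{k}$.
\begin{enumerate}
\item If $k\le d-2$, then $\Eff_k(X_r)$ is polyhedral if and only if $r\le d$.
\item If $k\ge d-1$, then $\Eff_k(X_{d+1})$ is polyhedral.
\end{enumerate}
\end{thm}

Our proofs do not use the maximality theorem of \cite{OAI}. On $X_d$, the hyperplane class minus the sum of the exceptional divisors is a nef class $N$ of volume zero. We show that $N$ is big on every subvariety of dimension at most $\min(\delta,n-1)$ through a very general point. The theorem of Ein, K\"uchle and Lazarsfeld \cite{EKL} then bounds the Seshadri constants of nearby nef classes from below by a fractional power of their distance to $N$. After one more blow-up, this is incompatible with polyhedrality.

Several ingredients have precedents. We degenerate to the normal cone of a curve, as in the proof of Nagata's conjecture explained in \cite{T}. The positivity of $N$ comes from a non-torsion line bundle of degree zero on that curve. This device goes back to Nagata \cite{N1}, and is used to produce nef classes that are not semi-ample on blow-ups of quartic surfaces in \cite{AL} and \cite[\S3]{CEY}. For other criteria of non-polyhedrality, see \cite{R} and \cite[Proposition 2.1]{LU}.

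\subsection{Outline of the paper}

In \S\ref{SECPRE} we fix notation and attach to $X\subset\PP^M$ an integer $\ell$, the least dimension of a covering family of subvarieties on which $N$ is not big. In \S\ref{SECNULL} we prove that $\ell>\min(\delta,n-1)$. In \S\ref{SECCRIT} we prove that $\Eff_k(X_{d+1})$ is not polyhedral for $k<\ell$, and deduce Theorem \ref{THMMAIN} and Corollary \ref{CORALL}. The remaining theorems are proved in \S\ref{SECSHARP}.

\subsection*{Conventions}

The ground field is $\BC$. Varieties and subvarieties are reduced and irreducible. For a vector bundle or vector space $F$, $\PP(F)$ parametrizes its quotients of rank one.

\section{Preliminaries}\label{SECPRE}

\subsection{Cycles on blow-ups}

Let $X\subset\PP^M$ be smooth of dimension $n\ge2$ and degree $d$. Let $E_i\subset X_r$ be the exceptional divisor over the point $p_i$, and let $L$ be the pullback of the hyperplane class. For $1\le k\le n-1$ we have
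\[
N_k(X_r)=N_k(X)\oplus\BR e_1\oplus\dots\oplus\BR e_r,
\]
where $e_i$ is the class of a $k$-plane in $E_i$. The cone $\Eff_k(X_r)$ is the closed cone generated by the $e_i$ and by the classes $[V]-\sum\mult_{p_i}(V)e_i$ of the strict transforms $\wt V$ of $k$-dimensional subvarieties $V\subset X$.

If $V\subset X$ has any dimension $j\ge1$, then $(-E_i)^j\cdot\wt V=-\mult_{p_i}V$. Since $L\cdot E_i=0$ and $E_i\cdot E_{i'}=0$ for $i\ne i'$, we get
\begin{equation}\label{EINT}
\Big(aL-\sum s_iE_i\Big)^j\cdot\wt V=a^j\deg V-\sum s_i^j\mult_{p_i}V.
\end{equation}

We will use the following standard fact.

\begin{fact}\label{FACTSC}
Let $\mathcal C$ be the Chow variety of effective cycles of dimension $j<M$ and degree $b$ in $\PP^M$. For every $m$, the set of $(Z,p)\in\mathcal C\times\PP^M$ with $\mult_pZ\ge m$ is closed.
\end{fact}

Indeed, $\mult_pZ$ is the least order of vanishing at $p$ of the equations of the cones over $Z$ with a linear vertex of dimension $M-j-2$, and these equations are linear in the Chow form of $Z$.

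Since there are only countably many degrees and multiplicities, it follows that $\Eff_k(X_r)$ is the same for all very general configurations. We may therefore choose the points one after another, each very general with respect to the previous ones.

\begin{lem}\label{LEMMONO}
If $\Eff_k(X_{r+1})$ is polyhedral, then so is $\Eff_k(X_r)$.
\end{lem}

\begin{proof}
Push-forward by $X_{r+1}\to X_r$ maps $\Eff_k(X_{r+1})$ into $\Eff_k(X_r)$, and the image contains all effective classes. A linear image of a polyhedral cone is polyhedral, and in particular closed.
\end{proof}

\subsection{Null subvarieties}

On $X_d$ we put
\[
N=L-E_1-\dots-E_d.
\]
If the $d$ points form a transversal linear section of $X$, then $N$ is base point free. Hence $N$ is nef for very general points \cite[Proposition 1.4.14]{L}. By \eqref{EINT}, every subvariety $V\subset X$ of dimension $j\ge1$ then satisfies
\begin{equation}\label{ENEF}
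N^j\cdot\wt V=\deg V-\sum_{i=1}^d\mult_{p_i}V\ge0.
\end{equation}

\begin{defn}
A subvariety $V\subset X$ of positive dimension is {\em null} if equality holds in \eqref{ENEF}. We let $\ell$ be the least $j\ge1$ such that the null subvarieties of dimension $j$ cover $X$.
\end{defn}

Since $X$ itself is null, $\ell\le n$. Let $1\le j<n$, and let $\mathbf m=(m_1,\dots,m_d)$ be a nonzero tuple of nonnegative integers. We define $T_{j,\mathbf m}\subset X^{d+1}$ to be the set of $(p_1,\dots,p_d,x)$ for which $X$ carries an effective $j$-cycle $Z$ with
\begin{equation}\label{ET}
\deg Z=\sum m_i,\qquad \mult_{p_i}Z\ge m_i\ \text{ for all }i,\qquad \mult_xZ\ge1.
\end{equation}
This set is closed, by Fact \ref{FACTSC} and the projectivity of Chow varieties.

\begin{lem}\label{LEMDICH}
Let $p_1,\dots,p_d$ be very general and $1\le j<n$. If $T_{j,\mathbf m}=X^{d+1}$ for some $\mathbf m$, then the null subvarieties of dimension $j$ cover $X$. Otherwise they all lie in a countable union of proper closed subsets of $X$.
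\end{lem}

\begin{proof}
By \eqref{ENEF}, every component of a cycle satisfying \eqref{ET} is null. Conversely, a null subvariety satisfies \eqref{ET} for each of its points $x$, with $m_i$ its multiplicity at $p_i$. So the union of the null subvarieties of dimension $j$ is the union of the fibers of the sets $T_{j,\mathbf m}$ over $(p_1,\dots,p_d)$. A proper closed subset of $X^{d+1}$ has a proper fiber over a general point of $X^d$, and the lemma follows.
\end{proof}

In particular, $\ell$ does not depend on the very general points.

\subsection{Seshadri constants}

We need the following form of the main theorem of \cite{EKL}. The statement there is for line bundles, and it extends to $\BQ$-divisors by scaling.

\begin{thmm}[{Ein--K\"uchle--Lazarsfeld \cite[Theorem 3.1]{EKL}}]
Let $D$ be a nef and big $\BQ$-divisor on a smooth projective variety $Y$ of dimension $n\ge2$. Suppose that there are a real number $s>0$ and a countable union $B$ of proper closed subsets of $Y$ such that
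\[
D^j\cdot V\ge(js)^j
\]
for all $1\le j\le n$ and all $j$-dimensional subvarieties $V\not\subset B$. Then $D-sE$ is nef on the blow-up of $Y$ at a very general point, where $E$ is the exceptional divisor.
\end{thmm}

\section{Null Subvarieties through a General Point}\label{SECNULL}

The goal of this section is the following bound.

\begin{prop}\label{PROPELL}
We have $\ell>\min(\delta,n-1)$.
\end{prop}

There is nothing to prove if $\delta=0$, so we assume that $\delta\ge1$, and hence $g\ge1$. We will degenerate $X$ to a cone over $\Gamma$. After $d$ blow-ups, the class $N$ on the cone comes from a vector bundle of degree zero on $\Gamma$, and we begin with such bundles.

\subsection{Extensions by a non-torsion line bundle}

Let $\eta$ be a non-torsion line bundle of degree zero on $\Gamma$, let $U$ be a vector space of dimension $n-1$, and consider an extension
\begin{equation}\label{EEXT}
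0\to\eta\to F\to U\otimes\CO_\Gamma\to0.
\end{equation}
Let $\kappa:U\to H^1(\eta)$ be its connecting map. The tautological class $\xi$ on $\pi:\PP(F)\to\Gamma$ is nef, because $F$ is an extension of nef bundles.

\begin{lem}\label{LEMSYM}
Let $U'\subset U$ be a subspace on which $\kappa$ is injective, and let $F'\subset F$ be the preimage of $U'\otimes\CO_\Gamma$. Then $H^0(\Sym^bF')=0$ for all $b\ge1$.
\end{lem}

\begin{proof}
Filter $\Sym^bF'$ by the subbundles $G^a=\eta^a\cdot\Sym^{b-a}F'$, so that
\[
G^a/G^{a+1}=\eta^a\otimes\Sym^{b-a}U'.
\]
Since $\eta$ is non-torsion of degree zero, $H^0(\eta^a)=0$ for $a\ge1$, and so $H^0(G^1)=0$. A section of $\Sym^bF'$ is therefore determined by its image $\varphi\in\Sym^bU'$. This image lies in the kernel of the connecting map of
\[
0\to G^1/G^2\to G^0/G^2\to G^0/G^1\to0.
\]

Let $\{u_i\}$ be a basis of $U'$. Local lifts of $u_i$ to $F'$ differ by a cocycle representing $\kappa(u_i)$. Substituting these lifts into $\varphi$ and expanding modulo $G^2$, we see that the connecting map is
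\[
\varphi\longmapsto\sum_i\kappa(u_i)\otimes\frac{\partial\varphi}{\partial u_i}\in H^1(\eta)\otimes\Sym^{b-1}U'.
\]
The classes $\kappa(u_i)$ are linearly independent, so all partial derivatives of $\varphi$ vanish. As $b\ge1$, we get $\varphi=0$.
\end{proof}

\begin{lem}\label{LEMBUNDLE}
Let $\rho$ be the rank of $\kappa$. There is a proper closed subset $B\subset\PP(F)$ such that $\xi^j\cdot V>0$ for every subvariety $V\not\subset B$ of dimension $j$ with $1\le j\le\min(\rho+1,n-1)$.
\end{lem}

\begin{proof}
Let $D=\Gamma\times\PP(U)$ be the divisor on which $\pi^*\eta\to\CO_{\PP(F)}(1)$ vanishes. It is numerically equivalent to $\xi$, and $\xi|_D$ is the pullback of the hyperplane class of $\PP(U)$. If $\kappa$ is injective, we put $B=D$. If not, then $F$ has a nonzero section $\sigma$. We view it as a section of $\CO_{\PP(F)}(1)$ and put $B=D\cup\{\sigma=0\}$.

Suppose that $V\not\subset B$ has dimension $j$ in the given range and that $\xi^j\cdot V=0$. Then $\xi^{j-1}\cdot(V\cap D)=0$. For $j=1$ this says that $V\cap D$ is empty. For $j\ge2$ it says that the image of $V\cap D$ in $\PP(U)$ has dimension at most $j-2$. In both cases there is a subspace $U'\subset U$ of dimension $j-1$ whose elements have no common zero on $V\cap D$.

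Let $F'\subset F$ be the preimage of $U'\otimes\CO_\Gamma$, a bundle of rank $j$. The map $\pi^*F'\to\CO_V(1)$ is surjective: it is so off $D$ because $F'$ contains $\eta$, and on $V\cap D$ by the choice of $U'$. It defines a morphism over $\Gamma$,
\[
f:V\to\PP(F'),\qquad f^*\CO(1)=\CO_V(1).
\]
As $\CO_V(1)$ is ample relative to $\Gamma$, the morphism $f$ is finite. It is surjective because $\dim\PP(F')=j$.

Since $\PP(F')$ is smooth and we are in characteristic zero, the trace splits the inclusion $\CO_{\PP(F')}\to f_*\CO_V$. So the pullback
\[
H^1(\Gamma,F')=H^1(\PP(F'),\CO(1))\to H^1(V,\CO_V(1))
\]
is injective. It factors through $H^1(\Gamma,F)$, and hence $H^1(F')\to H^1(F)$ is injective. Therefore the maps $H^1(\eta)\to H^1(F')$ and $H^1(\eta)\to H^1(F)$ have the same kernel, that is,
\[
\kappa(U')=\kappa(U).
\]
This gives $\rho\le j-1$. We assumed $j\le\rho+1$, so $\rho=j-1$ and $\kappa$ is injective on $U'$.

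On the other hand, $\rho=j-1\le n-2$, so $\kappa$ is not injective on $U$. Thus $\sigma$ is defined, and it does not vanish identically on $V$. Its norm under $f$ is a nonzero element of
\[
H^0(\PP(F'),\CO(b))=H^0(\Sym^bF'),\qquad b=\deg f.
\]
This contradicts Lemma \ref{LEMSYM}.
\end{proof}

\subsection{Cones over curves}

Choose coordinates $(w:z)$ on $\PP^M$, with $z=(z_1,\dots,z_{n-1})$, such that $\Gamma$ is the transversal intersection of $X$ with $\{z=0\}$. Let
\[
K=\{(w:z): w=0\text{ or }(w:0)\in\Gamma\}
\]
be the cone over $\Gamma$ with vertex $\{w=0\}$, and let $K^\circ$ be the complement of the vertex.

\begin{prop}\label{PROPCONE}
There are points $q_1,\dots,q_d,y\in K^\circ$ such that every subvariety $V\subset K$ of dimension $j\ge1$ satisfies
\[
\sum_{i=1}^d\mult_{q_i}V\le\deg V,
\]
with strict inequality if $y\in V$ and $j\le\min(\delta,n-1)$.
\end{prop}

\begin{proof}
Let $U$ be the span of $z_1,\dots,z_{n-1}$, and put
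\[
A=\CO_\Gamma(1),\qquad F_0=A\oplus(U\otimes\CO_\Gamma).
\]
The linear forms on $\PP^M$ generate $F_0$ and define a morphism $\PP(F_0)\to K$, under which $\CO(1)$ pulls back to $\CO(1)$. It identifies the complement of $\Gamma\times\PP(U)$ with $K^\circ$. The points of $K^\circ$ over $a\in\Gamma$ correspond to the linear maps $c:U\to A|_a$, the quotient of $F_0|_a$ being $(v,u)\mapsto v+c(u)$.

Since $g\ge1$, we can choose distinct points $a_1,\dots,a_d\in\Gamma$ for which
\[
\eta=A(-a_1-\dots-a_d)
\]
is non-torsion. It has degree zero. Let $Q=A/\eta=\bigoplus A|_{a_i}$. As $H^0(\eta)=0$, the connecting map $\beta:H^0(Q)\to H^1(\eta)$ has rank
\[
d-h^0(A)=\delta-1.
\]
Choose a linear map $c=(c_1,\dots,c_d):U\to H^0(Q)$ such that $\beta\circ c$ has rank $\rho=\min(\delta-1,n-1)$. Let $q_i\in K^\circ$ be the point over $a_i$ defined by $c_i$.

Let $F$ be the kernel of the surjection $F_0\to Q$, $(v,u)\mapsto v+c(u)$. It is an extension of the form \eqref{EEXT} with $\kappa=-\beta\circ c$. Lemma \ref{LEMBUNDLE} provides a closed subset $B\subset\PP(F)$, and its range of dimensions is
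\[
1\le j\le\min(\rho+1,n-1)=\min(\delta,n-1).
\]

Near $a_i$, choose a frame $x_0,\dots,x_{n-1}$ of $F_0$ such that $x_1,\dots,x_{n-1}$ vanish at $q_i$, and a local parameter $t$ on $\Gamma$. Then $tx_0,x_1,\dots,x_{n-1}$ is a frame of $F$. Hence the image of $F$ in $\CO_{\PP(F_0)}(1)$ is the subsheaf of sections vanishing at all the $q_i$. So if $P$ is the blow-up of $\PP(F_0)$ at these points, with exceptional divisors $E_i$, we obtain a morphism
\[
h:P\to\PP(F),\qquad h^*\xi=\CO(1)-\sum E_i.
\]
It is an isomorphism over $\Gamma\setminus\{a_1,\dots,a_d\}$. Choose $y\in K^\circ$ over this open set, with image outside $B$.

The proposition is clear if $V$ lies in the vertex. Otherwise its strict transform $\wt V\subset P$ satisfies
\[
\deg V-\sum\mult_{q_i}V=(h^*\xi)^j\cdot\wt V\ge0.
\]
If $y\in V$, then $h$ maps $\wt V$ birationally onto a subvariety not contained in $B$. The inequality is then strict for $j\le\min(\delta,n-1)$, by Lemma \ref{LEMBUNDLE}.
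\end{proof}

\subsection{Proof of Proposition \ref{PROPELL}}

For $\tau\in\BC^*$, let $\psi_\tau$ be the linear automorphism $(w:z)\mapsto(w:z/\tau)$ of $\PP^M$. We make two observations about the varieties $\psi_\tau(X)$ as $\tau\to0$.

First, every limit of points of $\psi_\tau(X)$ lies in $K$. Indeed, if $(w_\tau:z_\tau)\in\psi_\tau(X)$ tends to $(w:z)$ with $w\ne0$, then $(w_\tau:\tau z_\tau)\in X$ tends to $(w:0)$, which therefore lies on $\Gamma$.

Second, every point $q=(w:z)$ of $K^\circ$ is such a limit. Take a coordinate $w_0$ that does not vanish at $q$. By transversality, the functions $z_i/w_0$ are part of a system of local analytic coordinates on $X$ at $(w:0)$. So there are points $p(\tau)\in X$, tending to $(w:0)$, at which these functions take $\tau$ times their values at $q$. Then $\psi_\tau(p(\tau))\to q$.

Now suppose that $j=\ell\le\min(\delta,n-1)$. By Lemma \ref{LEMDICH}, $T_{j,\mathbf m}=X^{d+1}$ for some $\mathbf m$. Let $q_1,\dots,q_d,y$ be as in Proposition \ref{PROPCONE}, and choose $p_i(\tau),x(\tau)\in X$ with
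\[
\psi_\tau(p_i(\tau))\to q_i,\qquad\psi_\tau(x(\tau))\to y.
\]
Let $Z_\tau$ be a cycle on $X$ satisfying \eqref{ET} for these points. Along some sequence $\tau\to0$, the cycles $\psi_\tau(Z_\tau)$ converge in the Chow variety to a cycle $Z$. It is supported on $K$ and has degree $\sum m_i$. By Fact \ref{FACTSC}, it passes through $y$ and has multiplicity at least $m_i$ at $q_i$.

Apply Proposition \ref{PROPCONE} to the components of $Z$. At least one of them contains $y$, so
\[
\sum m_i\le\sum\mult_{q_i}Z<\deg Z=\sum m_i.
\]
This contradiction proves Proposition \ref{PROPELL}. \qed

\section{Non-polyhedral Cones}\label{SECCRIT}

\subsection{A criterion for non-polyhedrality}

We regard $X_{d+1}$ as the blow-up of $X_d$ at a very general point $x$, with exceptional divisor $E$. We keep the notation $N$ for the pullback of $N$.

\begin{lem}\label{LEMSESH}
For every rational number $t$ with $0<t\le1$, the class
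\[
P_t=N+tL-s(t)E,\qquad s(t)=\frac{t^{1/\ell}}n,
\]
is nef on $X_{d+1}$.
\end{lem}

\begin{proof}
The class $N+tL$ is nef on $X_d$. By Lemma \ref{LEMDICH}, there is a countable union $B$ of proper closed subsets of $X_d$ that contains the exceptional divisors and the strict transforms of all null subvarieties of dimension less than $\ell$. A subvariety of dimension $j\ge1$ not contained in $B$ is a strict transform $\wt V$, and \eqref{EINT} gives
\[
(N+tL)^j\cdot\wt V=N^j\cdot\wt V+\big((1+t)^j-1\big)\deg V.
\]
If $j<\ell$, the first term is a positive integer. If $j\ge\ell$, the first term is nonnegative and the second is at least $t$. In both cases
\[
(N+tL)^j\cdot\wt V\ge t^{j/\ell}\ge\big(j\,s(t)\big)^j.
\]
In particular $N+tL$ is big, and the theorem of Ein, K\"uchle and Lazarsfeld applies. There are only countably many values of $t$, so one very general point $x$ serves for all of them.
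\end{proof}

\begin{prop}\label{PROPCRIT}
If $1\le k<\ell$, then $\Eff_k(X_{d+1})$ is not polyhedral.
\end{prop}

\begin{proof}
Consider the linear forms on $N_k(X_{d+1})$ given by
\[
\nu(\alpha)=N^k\cdot\alpha,\qquad\lambda(\alpha)=L^k\cdot\alpha,\qquad\mu(\alpha)=-(-E)^k\cdot\alpha.
\]
On a strict transform, $\mu$ is the multiplicity at $x$. Since $N$ and $P_t$ are nef, every $\alpha\in\Eff_k(X_{d+1})$ satisfies $\nu(\alpha)\ge0$ and
\begin{equation}\label{EPT}
0\le P_t^k\cdot\alpha=\nu(\alpha)+\big((1+t)^k-1\big)\lambda(\alpha)-s(t)^k\mu(\alpha).
\end{equation}
As $k<\ell$, we have $t/s(t)^k\to0$ when $t\to0$. Dividing \eqref{EPT} by $s(t)^k$ and passing to the limit, we find that $\mu(\alpha)\le0$ whenever $\alpha$ is pseudo-effective and $\nu(\alpha)=0$.

Suppose that the cone has finitely many generators. Each of them has $\nu>0$, or else has $\nu=0$ and $\mu\le0$. So there is a constant $C>0$ with
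\begin{equation}\label{ELIN}
\mu(\alpha)\le C\,\nu(\alpha)\quad\text{for all }\alpha\in\Eff_k(X_{d+1}).
\end{equation}

By the definition of $\ell$, there is a null subvariety $W\subset X$ of dimension $\ell$ through $x$, possibly $W=X$. The class
\[
\alpha_t=P_t^{\ell-k}\cdot\wt W
\]
is pseudo-effective, since $P_t$ is a limit of ample $\BQ$-divisors. Using $\deg W=\sum_{i\le d}\mult_{p_i}W$, we compute
\begin{align*}
\nu(\alpha_t)&=(1+t)^{\ell-k}\deg W-\sum_{i=1}^d\mult_{p_i}W=\big((1+t)^{\ell-k}-1\big)\deg W,\\
\mu(\alpha_t)&=s(t)^{\ell-k}\mult_xW\ge n^{k-\ell}\,t^{1-k/\ell}.
\end{align*}
Thus $\nu(\alpha_t)=O(t)$, while $\mu(\alpha_t)/t\to\infty$ because $k\ge1$. This contradicts \eqref{ELIN}.
\end{proof}

\subsection{Proofs of Theorem \ref{THMMAIN} and Corollary \ref{CORALL}}

\begin{proof}[Proof of Theorem \ref{THMMAIN}]
Proposition \ref{PROPELL} gives $k<\ell$. So $\Eff_k(X_{d+1})$ is not polyhedral by Proposition \ref{PROPCRIT}, and Lemma \ref{LEMMONO} extends this to all $r>d$. If $g\ge1$, then $\delta\ge1$ and we may take $k=1$. The nef cone is dual to the Mori cone, so it is not polyhedral either.
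\end{proof}

\begin{proof}[Proof of Corollary \ref{CORALL}]
Embed $X$ by $|aL|$, where $a=3$, or $a=2$ if $n\ge4$. The new degree is $d'=a^nd$. Since $K_X+(n+1)L$ is nef, the new sectional genus $g'$ satisfies
\[
2g'-2=\big(K_X+(n-1)aL\big)\cdot(aL)^{n-1}\ge\big((n-1)a-n-1\big)a^{n-1}d.
\]
In both cases the right side is at least $2n-4$. So $g'\ge n-1$, and also $d'/2\ge n-1$. Hence the new $\Delta$-genus is at least $n-1$, and Theorem \ref{THMMAIN} applies to all $k$.
\end{proof}

\section{Exact Thresholds}\label{SECSHARP}

\subsection{Projective space}

To pass from curves to cycles of larger dimension we use the cone construction of Coskun, Lesieutre and Ottem (cf.\ \cite[Lemma 5.6]{CLO}). We include a proof of the statement that we need.

\begin{lem}\label{LEMCONIF}
Let $1\le k\le n-1$ and $r\ge1$. If $\Eff_{k+1}(\PP^{n+1}_{r+1})$ is polyhedral, then so is $\Eff_k(\PP^n_r)$.
\end{lem}

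\begin{proof}
Let $p_0,\dots,p_r$ be the points of $\PP^{n+1}$. The directions of the lines $\overline{p_0p_i}$ are very general points $q_1,\dots,q_r$ of $E_0\cong\PP^n$. We record a class by its degree and multiplicities, and define a linear map
\[
R(a;b_0,b_1,\dots,b_r)=\big(b_0+r(a-b_0);b_1,\dots,b_r\big).
\]

We claim that $R$ preserves effectivity. It sends $e_i$ to $e_i$ for $i\ge1$, and $e_0$ to $(r-1;0,\dots,0)$. Now let $V\subset\PP^{n+1}$ have dimension $k+1$, degree $a$ and multiplicity $b_i$ at $p_i$, so that $a\ge b_0$. Then $V$ has multiplicity at least $b_0+b_i-a$ along $\overline{p_0p_i}$. Indeed, a general projection reduces this to the case of a hypersurface, where every derivative of its equation of order less than $b_0+b_i-a$ vanishes on the line by B\'ezout's theorem.

It follows that $\wt V\cap E_0$ is an effective $k$-cycle of degree $b_0$ with multiplicity at least $b_0+b_i-a$ at $q_i$. For each $i\ge1$, add to it $a-b_0$ copies of a $k$-plane through $q_i$. The result has degree $b_0+r(a-b_0)$ and multiplicity at least $b_i$ at $q_i$. This proves the claim.

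Conversely, the cone with vertex $p_0$ over a subvariety of class $(a;b_1,\dots,b_r)$ has class $(a;a,b_1,\dots,b_r)$, which $R$ maps back to the original class. So the image of $\Eff_{k+1}(\PP^{n+1}_{r+1})$ lies in $\Eff_k(\PP^n_r)$ and contains all effective classes. We conclude as in Lemma \ref{LEMMONO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMPN}]
For $r\le2^n$, the Mori cone is generated by finitely many classes of lines \cite[Proposition 4.1]{CLO}. The quadratic Veronese embedding has degree $2^n$. Its curve section is an intersection of $n-1$ quadrics in $\PP^n$, with $2g-2=(n-3)2^{n-1}\ge0$. So Theorem \ref{THMMAIN} completes the proof of (1).

For (2), note that $n-k+1\ge3$. Apply (1) to $\PP^{n-k+1}$ with $r-k+1>2^{n-k+1}$ points, and then use Lemma \ref{LEMCONIF} $k-1$ times.
\end{proof}

\subsection{Varieties covered by linear spaces}

\begin{lem}\label{LEMLINEAR}
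Suppose that $\Eff_k(X)$ is generated by finitely many classes $\Pi_1,\dots,\Pi_s$, each of which is represented by a linear $k$-plane through every point of $X$. If $1\le r\le d$, then $\Eff_k(X_r)$ is generated by the classes $e_i$ and $\Pi_j-e_i$.
\end{lem}

\begin{proof}
These classes are effective. Let $V\subset X$ have dimension $k$, degree $b$ and multiplicity $m_i$ at $p_i$. Write $[V]=\sum c_j\Pi_j$ with $c_j\ge0$, so that $\sum c_j=b$. By \eqref{ENEF} we have $\sum m_i\le b$, and
\[
[\wt V]=\sum_{i,j}\frac{m_ic_j}b(\Pi_j-e_i)+\Big(1-\frac{\sum m_i}b\Big)\sum_jc_j\Pi_j.
\]
It remains to note that $\Pi_j=(\Pi_j-e_1)+e_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMLINES}]
In case (1), the Mori cone of $X$ is generated by the $n$ classes of coordinate lines. In cases (2) and (3), $X$ has Picard number one and contains a line through every point. So Lemma \ref{LEMLINEAR} applies with $k=1$.

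By Theorem \ref{THMMAIN}, it remains to check that $g\ge1$. In each case $-K_X=\iota L$ and $2g-2=(n-1-\iota)d$. In case (1), $\iota=2\le n-1$. In case (2), $\iota=b\le a(b-a)-1=n-1$. In case (3), if the equations have degrees $d_i$, then $n-1-\iota=\sum(d_i-1)-2$, which is nonnegative since $d\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMHYP}]
Given a $j$-plane in $X$, the $(j+1)$-planes of $X$ containing it are cut out in $\PP^{n-j}$ by $\binom{d+j}{j+1}$ equations. The hypothesis on $n$ guarantees a solution for all $0\le j<k$, so there is a $k$-plane through every point of $X$. It also gives $n>2k$, so the class $\Pi$ of a $k$-plane spans $N_k(X)$ by the Lefschetz theorem. Hence $\Eff_k(X_r)$ is polyhedral for $r\le d$ by Lemma \ref{LEMLINEAR}. The curve $\Gamma$ is a plane curve of degree $d$, so $\delta=d-2$, and (1) follows from Theorem \ref{THMMAIN}.

Now let $k\ge d-1$ and $r=d+1$. The $d+1$ points lie in a linear space of dimension $k+1$. It is not contained in $X$, because the line $\overline{p_1p_2}$ is not. Intersecting it with $X$ shows that
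\[
\omega=d\,\Pi-e_1-\dots-e_{d+1}
\]
is effective. Let $b\Pi-\sum m_ie_i$ be the class of a strict transform, and suppose that $m_1$ is the smallest multiplicity. Then
\[
b\Pi-\sum m_ie_i=m_1\omega+\sum_{i\ge2}(m_i-m_1)(\Pi-e_i)+\Big(b-\sum_{i\ge2}m_i\Big)\Pi.
\]
The last coefficient is nonnegative by \eqref{ENEF}, applied to $p_2,\dots,p_{d+1}$. So the cone is generated by $\omega$ and the classes $e_i$ and $\Pi-e_i$.
\end{proof}

\subsection{Some further comments}

Together with the results on divisors in \cite{M, CT}, Theorem \ref{THMPN} answers Question \ref{Q1} for $\PP^n$ when $k=1$ or $k=n-1$. We do not claim that the bound in Theorem \ref{THMPN}(2) is exact for $2\le k\le n-2$. The first undecided case is $\Eff_2(\PP^4_9)$. The cone of surfaces is generated by planes for eight points \cite{CLO} and is not polyhedral for ten, while for nine it is not generated by planes \cite{BU}.

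\begin{question}
Is $\Eff_2(\PP^4_9)$ polyhedral?
\end{question}

Theorem \ref{THMMAIN} says nothing about embeddings with $g=0$. A quadric is the simplest example. Its Veronese embedding gives an upper bound for the threshold, but we do not know the exact value in general.

\begin{question}
For which $r$ is the Mori cone of the blow-up of a smooth $n$-dimensional quadric at $r$ very general points polyhedral?
\end{question}

\begin{thebibliography}{CLO}

\bibitem[AL]{AL} M. Artebani and A. Laface, {\em Cox rings of surfaces and the anticanonical Iitaka dimension}, Adv. Math. {\bf 226} (2011), 5252--5267.

\bibitem[BU]{BU} G. Bini and L. Ugaglia, {\em Fiber and linear generation of cycle cones on point blowups}, arXiv:2612.45495.

\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, {\em Hilbert's 14th problem and Cox rings}, Compos. Math. {\bf 142} (2006), 1479--1498.

\bibitem[CEY]{CEY} X. Chen, E. J. Elizondo and Y. Yang, {\em Rationality of Euler--Chow series and finite generation of Cox rings}, J. Algebra {\bf 447} (2016), 206--239.

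\bibitem[CLO]{CLO} I. Coskun, J. Lesieutre and J. C. Ottem, {\em Effective cones of cycles on blowups of projective space}, Algebra Number Theory {\bf 10} (2016), 1983--2014.

\bibitem[EKL]{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, {\em Local positivity of ample line bundles}, J. Differential Geom. {\bf 42} (1995), 193--219.

\bibitem[I]{I} A. Ito, {\em Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[K]{K} J. Kopper, {\em Effective cycles on blow-ups of Grassmannians}, arXiv:1612.01906.

\bibitem[LU]{LU} A. Laface and L. Ugaglia, {\em Maximal multipoint Seshadri constants and non-polyhedral nef cones}, arXiv:2612.07738.

\bibitem[L]{L} R. Lazarsfeld, {\em Positivity in Algebraic Geometry I}, Springer, Berlin, 2004.

\bibitem[M]{M} S. Mukai, {\em Geometric realization of $T$-shaped root systems and counterexamples to Hilbert's fourteenth problem}, in Algebraic Transformation Groups and Algebraic Varieties, Encyclopaedia Math. Sci. {\bf 132}, Springer, Berlin, 2004, 123--129.

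\bibitem[N1]{N1} M. Nagata, {\em On the 14-th problem of Hilbert}, Amer. J. Math. {\bf 81} (1959), 766--772.

\bibitem[N2]{N2} M. Nagata, {\em On rational surfaces, II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. {\bf 33} (1960), 271--293.

\bibitem[OAI]{OAI} OpenAI, {\em Maximal multipoint Seshadri constants in higher dimensions}, preprint, October 5, 2026, \url{https://github.com/openai/math}.

\bibitem[R]{R} A. Rabindranath, {\em Some surfaces with non-polyhedral nef cones}, Proc. Amer. Math. Soc. {\bf 147} (2019), 15--20.

\bibitem[T]{T} J. Tevelev, {\em On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\end{thebibliography}

\end{document}
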